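# Short proofs of Thatte's theorems on subgraph posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thatte associated three weighted posets with a graph. Their elements are the isomorphism types of its induced subgraphs, of its connected partitions, and of its edge-subgraphs. His main theorem says that the first two posets, with the names of their elements erased, can be constructed from each other, apart from a short list of exceptions. We obtain both constructions from one recursion, which comes from the logarithm of a generating function. The exceptions arise only from interchanging the two graphs with two edges.

The same observation gives a short proof of Thatte's theorem relating the third poset to the edge reconstruction conjecture. It also shows that the list of exceptions in that theorem must be enlarged by two pairs, one of which is $\{C_6,K_{2,3}\}$.

## 1 Introduction

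All graphs are finite and simple. Kelly and Ulam conjectured that a graph with at least three vertices is determined by the multiset of its vertex-deleted subgraphs. Harary's *edge reconstruction conjecture* says that a graph with at least four edges is determined by its *edge-deck*, the multiset of its edge-deleted subgraphs. See [3] for a survey.

Thatte [9, 10] studied what can be recovered when one knows how often each subgraph occurs in each other subgraph, but not what the subgraphs are. We give new proofs of the two principal results of [10]. The proofs use no result of that paper.

### 1.1 Notation

We write $\nu(G)$, $\epsilon(G)$ and $c(G)$ for the numbers of vertices, edges and components of $G$, and $p(G)$ for the number of pairs of adjacent edges. The number of induced subgraphs of $T$ isomorphic to $S$ is $\operatorname{ind}(S,T)$. We say that $T$ *contains* $S$ if it has a subgraph, not necessarily induced, isomorphic to $S$. Disjoint union is written additively.

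The path $P_n$ and the cycle $C_n$ have $n$ vertices. A *star* is a graph $K_{1,m}$, and a *matching* is a graph $mK_2$. We write $T_4$ for $K_{1,3}$ with one edge subdivided, $S_4$ for a triangle with a pendant edge, and $K_4^-$ for $K_4$ minus an edge. The null graph $\Phi$ is not regarded as connected.

The elements of our posets are graphs up to isomorphism. Each poset has a weight function $w$, and $S\le T$ exactly when $w(S,T)>0$. An *isomorphism* is a bijection that preserves $w$. A bar denotes the isomorphism class, or *abstract* poset, in which the weights are visible but the graphs are not.

### 1.2 The induced subgraph poset

The poset $\mathcal P(G)$ consists of $K_1$ and the induced subgraphs of $G$ that have an edge, with $w=\operatorname{ind}$. Thatte [9] proved that the Kelly–Ulam conjecture holds if and only if every graph with an edge is determined by $\overline{\mathcal P}(G)$.

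### 1.3 The connected partition lattice

A partition $\pi$ of $V(G)$ is *connected* if each block induces a connected graph. Let $G[\pi]$ be the disjoint union of the graphs induced by the blocks of size at least two. The *bond lattice* $\Omega(G)$ consists of the graphs $G[\pi]$, and $w(S,T)$ counts the connected partitions $\pi$ of $T$ with $T[\pi]\cong S$. (In [10] singleton blocks are kept as isolated vertices. This changes no weight.)

The down-set of $T$ is $\Omega(T)$. The longest chain from $\Phi$ to $T$ has length $\rho(T)=\nu(T)-c(T)$. For a connected element $A$ we have $w(A,T)=\operatorname{ind}(A,T)$. In particular, both $\rho(T)$ and $\epsilon(T)=w(K_2,T)$ can be read from the abstract lattice.

The main theorem is the following.

**Theorem 1.1 (Thatte).**

1. *For every graph $G$, $\overline\Omega(G)$ can be constructed from $\overline{\mathcal P}(G)$.*
2. *For a graph $G$ without isolated vertices, $\overline{\mathcal P}(G)$ can be constructed from $\overline\Omega(G)$ if and only if $G$ belongs to none of the pairs*
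$$\{K_{1,m},mK_2\}\ \ (m\ge2),\qquad \{P_4,P_3+K_2\},\qquad \{T_4,P_4+K_2\}.\tag{1}$$

These are Theorems 3.3 and 3.6 of [10]. The last two pairs are missing there. They appear in the journal version [12, Theorem 3.7], as quoted in [5].

The proof in [10] develops versions of Kocay's lemma and several identities for covers, and then labels the bond lattice in two passes. We use instead that both posets are equivalent to the table of numbers of *connected* induced subgraphs. One recursion produces either poset from this table, and one test finds the connected elements of either poset. What remains is to tell $P_3$ from $2K_2$.

The recursion rests on the classical Mayer cluster expansion (see [8]), which we prove in the form needed. Related expansions appear in Biggs [2], and for induced subgraph counts in Csikvári and Frenkel [4] and Patel and Regts [7]. The connectedness test is standard, and [10] uses it for $\mathcal P(G)$.

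### 1.4 The edge-subgraph poset

The poset $\mathcal Q(G)$ consists of the non-null graphs without isolated vertices that are contained in $G$. Here $w(S,T)$ counts the edge sets of $T$ that form a copy of $S$, so again $\epsilon(T)=w(K_2,T)$. For a forest $F$, the lattice $\Omega(F)$ is $\mathcal Q(F)$ with $\Phi$ adjoined. A graph is *$Q$-reconstructible* if $\overline{\mathcal Q}(G)$ determines it up to isolated vertices.

Theorem 5.1 of [10] (see also [11]) lists graphs that are not $Q$-reconstructible, and asserts that the list is complete if and only if the edge reconstruction conjecture holds. The proof in [10] uses a case analysis of the graphs with at most seven edges, which is only sketched, followed by an induction with eleven claims. Section 4 dispenses with both.

The list needs a correction. As restated in [5], its sporadic members have at most six edges and do not include $C_6$. However, $C_6$ and $K_{2,3}$ have isomorphic posets, and so do the two seven-edge subgraphs of $K_{3,3}$. Theorem 4.1 is the corrected statement.

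## 2 A cluster expansion

We treat the first two posets together, by defining a rank $r$, pieces and compatibility in two ways.

- **The $\mathcal P$-case.** Put $r=\nu$. A *piece* of $T$ is a vertex set that induces a connected graph. Two pieces are *compatible* if they are disjoint and no edge joins them.
- **The $\Omega$-case.** Put $r=\rho$. A *piece* is a set of at least two vertices that induces a connected graph. Two pieces are *compatible* if they are disjoint.

Sets of pairwise compatible pieces correspond to subsets of $V(T)$ in the first case, and to connected partitions in the second.

For each connected graph $A$ with $r(A)\ge1$, take an indeterminate $x_A$ of degree $r(A)$. Let $x^S$ be the product of the $x_A$ over the components $A$ of $S$, and put
$$Z_T=\sum_S w(S,T)\,x^S .$$
In the $\mathcal P$-case the sum includes the edgeless induced subgraphs and $\Phi$. Thus $Z_T$ has constant term $1$, and $Z_{S+T}=Z_SZ_T$. For connected $A$ with $r(A)\ge1$,
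$$Z_A=x_A+(\text{terms of degree less than }r(A)).\tag{2}$$

**Lemma 2.1.** *There are formal power series $\psi_A$, indexed by the connected graphs $A$ with $r(A)\ge1$, such that $\psi_A$ has no term of degree less than $r(A)$ and, for every graph $T$,*
$$\log Z_T=\sum_A\operatorname{ind}(A,T)\,\psi_A .\tag{3}$$

**Proof.** Give each piece $X$ an indeterminate $y_X$. Let $\Xi_T$ be the sum of $\prod_X y_X$ over all sets of pairwise compatible pieces. The substitution $y_X=x_{T[X]}$ turns $\Xi_T$ into $Z_T$.

Consider a monomial with non-zero coefficient in $\log\Xi_T$. Let $X_1,\dots,X_k$ be its distinct pieces and let $U$ be their union. Setting other indeterminates to zero does not change the coefficient. Hence the monomial has the same coefficient in $\log\Xi_{T[U]}$.

Suppose the $X_i$ split into two non-empty classes, with every piece of one class compatible with every piece of the other. After all other indeterminates are set to zero, $\Xi_T$ is a product of two polynomials in separate sets of indeterminates. Its logarithm then has no mixed monomial, a contradiction.

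So we can order the $X_i$ so that each, after the first, is incompatible with an earlier one. It follows that $T[U]$ is connected and that
$$r(T[U])\le\sum_i r(T[X_i]).$$
Indeed, each new piece adds at most $|X_i|$ vertices in the $\mathcal P$-case, and at most $|X_i|-1$ in the $\Omega$-case.

Define $\psi_A$ by taking the terms of $\log\Xi_A$ whose pieces cover $V(A)$ and substituting $y_X=x_{A[X]}$. The inequality gives the bound on degrees. Grouping the terms of $\log\Xi_T$ by $U$ gives (3). ∎

Let $A_1,\dots,A_k$ be the distinct connected induced subgraphs of $G$ with at least two vertices. The *core* of $G$ is the table of numbers $\nu(A_i)$, $\operatorname{ind}(A_i,A_j)$ and $\operatorname{ind}(A_i,G)$, taken up to renumbering. It does not say which graph $A_i$ is.

**Lemma 2.2.** *One can construct $\overline\Omega(G)$ from the core of $G$, and $\overline{\mathcal P}(G)$ from the core and $\nu(G)$.*

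**Proof.** In the $\mathcal P$-case, add $K_1$ to the table, using $\operatorname{ind}(K_1,T)=\nu(T)$. We compute $Z_A$ and $\psi_A$ for the graphs $A$ of the table, in order of increasing rank. The series
$$R=\sum_{B\ne A}\operatorname{ind}(B,A)\,\psi_B$$
involves only graphs $B$ of the table that have smaller rank, so it is already known. By Lemma 2.1, $Z_A=\exp(R+\psi_A)$ agrees with $\exp R$ in all degrees below $r(A)$. Hence (2) gives
$$Z_A=x_A+[\exp R]_{<r(A)},\qquad \psi_A=\log Z_A-R,$$
where the bracket denotes truncation. Then (3) gives $Z_G$.

The elements of the required poset are the monomials of $Z_G$, except that in the $\mathcal P$-case we discard $x_{K_1}^j$ for $j\ne1$. The weight from a monomial $x^S$ to a monomial $\prod_A x_A^{m_A}$ is the coefficient of $x^S$ in $\prod_A Z_A^{m_A}$. ∎

The monomials record the components of each element, so they also supply the "consistent labelling" of [10].

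**Example.** In the $\Omega$-case, write $x=x_{K_2}$ and $y=x_{P_3}$. The recursion gives $Z_{K_2}=1+x$ and $Z_{P_3}=1+2x+y$. The path $P_4$ has three induced copies of $K_2$ and two of $P_3$, so $\exp R=(1+2x+y)^2/(1+x)$. Truncating gives $Z_{P_4}=1+3x+x^2+2y+x_{P_4}$.

**Lemma 2.3.** *Let $r(T)\ge3$, and in the $\Omega$-case let $T$ have no isolated vertices. Then $T$ is connected if and only if at least two vertex sets of $T$ induce connected graphs of rank $r(T)-1$.*

**Proof.** If $T$ is connected, delete either of two leaves of a spanning tree. If $T$ is disconnected, its components have positive ranks with sum $r(T)$. A connected induced subgraph of rank $r(T)-1$ must then be a whole component. There is at most one such component, since $2(r(T)-1)>r(T)$. ∎

The number of vertex sets in Lemma 2.3 is $\sum w(A,T)$, summed over the connected elements $A$ of rank $r(T)-1$. Therefore, in either abstract poset, the connected elements of rank at most two determine all the connected elements.

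## 3 Passing between the induced subgraph poset and the bond lattice

### 3.1 Constructing the bond lattice

**Proof of Theorem 1.1(1).** If $\mathcal P(G)$ has one element, then $G$ is edgeless and $\Omega(G)$ has one element. Otherwise $K_1$ is the least element, $G$ is the greatest, and $\nu(T)=w(K_1,T)$. The elements of rank at most two are $K_1$ and $K_2$, and both are connected. Lemma 2.3 finds the other connected elements. We now know the core, and Lemma 2.2 applies. ∎

### 3.2 Constructing the induced subgraph poset

**Lemma 3.1.** *If $G$ has no isolated vertices, then $\overline{\mathcal P}(G)$ can be constructed from $\overline\Omega(G)$ once we know which element, if any, is $P_3$.*

**Proof.** The possible elements of rank at most two are $\Phi$, $K_2$, $K_3$, $P_3$ and $2K_2$. Only the last two have the same number of edges, so we know which of these elements are connected. Lemma 2.3 finds the other connected elements. Since $\nu(A)=\rho(A)+1$ for connected $A$, we know the core.

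Compute $Z_G$ in the $\Omega$-case. Its unique monomial of highest degree lists the components of $G$, which gives $\nu(G)$. Now apply Lemma 2.2. ∎

Call an isomorphism $\sigma$ between two bond lattices, or between two edge-subgraph posets, *twisted* if it sends $P_3$ to $2K_2$ or $2K_2$ to $P_3$. Its inverse is then twisted too, and for every element $T$,
$$w(P_3,\sigma T)=w(2K_2,T),\qquad w(2K_2,\sigma T)=w(P_3,T).\tag{4}$$
For edge-subgraph posets this says
$$p(\sigma T)=\binom{\epsilon(T)}2-p(T).\tag{5}$$

The three-edge graphs $3K_2$, $P_3+K_2$, $P_4$, $K_{1,3}$, $K_3$ have $p=0,1,2,3,3$, respectively. So a twisted isomorphism of edge-subgraph posets sends each of $K_3$ and $K_{1,3}$, if present, to $3K_2$. It sends $3K_2$, if present, to one of these two.

The next two lemmas serve both this section and Section 4.

**Lemma 3.2.** *If there is a twisted isomorphism $\sigma\colon\mathcal Q(G)\to\mathcal Q(H)$, then $G$ contains none of $S_4$, $P_3+2K_2$, $K_3+K_2$ and $K_{1,3}+K_2$.*

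**Proof.** The graph $S_4$ contains both $K_3$ and $K_{1,3}$, which cannot both be sent to $3K_2$. So neither $G$ nor $H$ contains $S_4$.

By (5), the image of $P_3+2K_2$ would have four edges and exactly one disjoint pair of edges. The only such graph is $S_4$.

The image of $K_3+K_2$ or of $K_{1,3}+K_2$ would have four edges, would contain $3K_2$, and would have $p=3$. But a fourth edge meets at most two of three disjoint edges. ∎

**Lemma 3.3.** *Let $G$ be triangle-free, with no isolated vertices, and suppose it contains neither $K_{1,3}+K_2$ nor $P_3+2K_2$. Then $G$ is a star, a matching, $C_5$, or a subgraph of $K_{3,3}$.*

**Proof.** Let $v$ be a vertex of maximum degree $d$, with neighbourhood $N$. If $d=1$, then $G$ is a matching.

Suppose $d\ge3$ and $G$ is not a star. An edge not incident with $v$ has at most one end in $N$, and it cannot avoid three vertices of $N$. Hence $d=3$, and $G$ is bipartite with $N$ as one side. Suppose the other side has three vertices $u_1,u_2,u_3$ besides $v$. Choose a neighbour $a_i\in N$ of each $u_i$.

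- The $a_i$ are not all equal, since $d=3$.
- If $a_1=a_2\ne a_3$, the three edges at $a_1$ and the edge $a_3u_3$ form $K_{1,3}+K_2$.
- If the $a_i$ are distinct, the path $va_1u_1$ and the edges $a_2u_2$, $a_3u_3$ form $P_3+2K_2$.

Each case is impossible, so $G\subseteq K_{3,3}$.

Suppose $d=2$ and $\nu(G)\ge7$. Cut the components, which are paths and cycles, into paths with two or three vertices. If one part is $P_3$, there are at least two other parts, and we get $P_3+2K_2$. Otherwise we have a perfect matching with at least four edges. Any further edge meets just two of them, and again we get $P_3+2K_2$.

So if $d=2$, then $\nu(G)\le6$. Thus $G$ is $C_5$ or a subgraph of $C_6$ or of $C_4+K_2$. The last two graphs lie in $K_{3,3}$. ∎

**Lemma 3.4.** *Let $G$ and $H$ have no isolated vertices, and let $\sigma\colon\Omega(G)\to\Omega(H)$ be twisted. Then $G\cong H$, or $\{G,H\}$ is one of the pairs (1).*

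**Proof.** The possible elements of rank three with more than three edges are as follows.

| $T$ | $K_3+K_2$ | $S_4$ | $C_4$ | $K_4^-$ | $K_4$ |
|---|---|---|---|---|---|
| $\epsilon(T)$ | 4 | 4 | 4 | 5 | 6 |
| $w(P_3,T)$ | 0 | 2 | 4 | 2 | 0 |
| $w(2K_2,T)$ | 3 | 1 | 2 | 2 | 3 |

By (4), only $K_4^-$ can occur in $\Omega(G)$ or $\Omega(H)$.

Suppose $G$ has a triangle $abc$. Every edge meets it, since $K_3+K_2$ is excluded. Every other vertex has exactly two neighbours on it, since $S_4$ and $K_4$ are excluded. These two neighbours are always the same: if $u$ is adjacent to $a,b$ and $u'$ to $a,c$, then $uab$ and $u'c$ give $K_3+K_2$. Thus $G$ is a complete tripartite graph $K_{1,1,m}$. Since $\sigma$ fixes $K_3$, the graph $H$ has the same form. Counting edges gives $G\cong H$.

We may now assume that neither graph contains a triangle, and hence that neither contains $C_4$. A subgraph $F$ of $G$ isomorphic to $K_{1,3}+K_2$ or $P_3+2K_2$ would have induced components, so it would belong to $\Omega(G)$. Forests are characterised by $\epsilon=\rho$, so $\sigma F$ would be a forest. Then $\sigma$ would restrict to a twisted isomorphism $\mathcal Q(F)\to\mathcal Q(\sigma F)$, contrary to Lemma 3.2.

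Lemma 3.3 therefore applies to $G$, and likewise to $H$. If either graph has a cycle, then both do. Each is then $C_5$ or $C_6$, and counting edges gives $G\cong H$.

Finally, let both be forests. Let $s$ and $t$ count the copies of $K_{1,3}$ and $3K_2$. Passing from $G$ to $H$ replaces $(p,s,t)$ by $\left(\binom\epsilon2-p,\,t,\,s\right)$. So a star, which has $p=\binom\epsilon2$, is paired with a matching, which has $p=0$.

The other forests in $K_{3,3}$ are listed below. Here $W$ is $K_{1,3}$ with two of its edges subdivided, and $D$ is the six-vertex tree with two vertices of degree three.

| $\epsilon$ | forests and their triples $(p,s,t)$ |
|---|---|
| 3 | $P_3+K_2$: $(1,0,0)$; $\quad P_4$: $(2,0,0)$ |
| 4 | $2P_3$: $(2,0,0)$; $\quad P_4+K_2$: $(2,0,1)$; $\quad P_5$: $(3,0,0)$; $\quad T_4$: $(4,1,0)$ |
| 5 | $P_6$: $(4,0,1)$; $\quad W$: $(5,1,1)$; $\quad D$: $(6,2,0)$ |

The only pairs of distinct graphs that match are $\{P_4,P_3+K_2\}$ and $\{T_4,P_4+K_2\}$. ∎

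**Proof of Theorem 1.1(2).** Suppose $G$ is in none of the pairs (1). Let $H$ have no isolated vertices, and let $\sigma\colon\Omega(G)\to\Omega(H)$ be an isomorphism. If $\sigma$ is not twisted, Lemma 3.1 gives $\mathcal P(G)\cong\mathcal P(H)$. If it is twisted, Lemma 3.4 gives $G\cong H$. So $\overline\Omega(G)$ determines $\overline{\mathcal P}(G)$. This is effective, since only finitely many graphs without isolated vertices have $\epsilon(G)$ edges.

Conversely, $\Omega(K_{1,m})$ and $\Omega(mK_2)$ are chains with the same binomial weights. The map
$$T_4\mapsto P_4+K_2,\qquad K_{1,3}\mapsto3K_2,\qquad P_4\leftrightarrow P_3+K_2,\qquad P_3\leftrightarrow2K_2,$$
fixing $K_2$ and $\Phi$, is an isomorphism $\Omega(T_4)\to\Omega(P_4+K_2)$. It restricts to an isomorphism $\Omega(P_4)\to\Omega(P_3+K_2)$. The two graphs in each pair (1) have different numbers of vertices, so their induced subgraph posets differ. ∎

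**Remark.** No search over graphs is needed in practice. Suppose $G$ is neither $K_{1,1,m}$ nor one of the graphs in Lemma 3.3. By the proof of Lemma 3.4, $\Omega(G)$ then has one of
$$K_3+K_2,\quad S_4,\quad C_4,\quad K_4,\quad K_{1,3}+K_2,\quad P_3+2K_2$$
as an element. Its down-set admits no twisted isomorphism, so it tells $P_3$ from $2K_2$, and Lemma 3.1 applies directly.

## 4 Edge-subgraph posets and the edge reconstruction conjecture

In this section graphs have no isolated vertices unless we say otherwise. Put $K=K_{3,3}$, and let $\mathcal R$ consist of the five pairs
$$\{P_3,2K_2\},\quad\{K_{1,3},3K_2\},\quad\{P_4,P_3+K_2\},\quad\{T_4,P_4+K_2\},\quad\{C_4,2P_3\}.$$
These ten graphs, together with $K_2$ and $P_5$, are all the subgraphs of $K$ with one to four edges. Each has just one copy in $K$ up to automorphisms of $K$. For such a graph $F$, let $K-F$ be the graph formed by the remaining edges.

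**Theorem 4.1.**

1. *In each of the following pairs, the two graphs are non-isomorphic and have isomorphic edge-subgraph posets:*
   - (a) *$\{K_{1,m},mK_2\}$ for $m\ge2$, and $\{K_3,3K_2\}$;*
   - (b) *$\{F,F'\}$ and $\{K-F,K-F'\}$, for $\{F,F'\}\in\mathcal R$;*
   - (c) *$\{aK_3+bK_{1,3}+F,\ bK_3+aK_{1,3}+F\}$, where $a\ne b$ and each component of $F$ is a path, a cycle of length at least four, $S_4$, $K_4^-$ or $K_4$.*
2. *The edge reconstruction conjecture holds if and only if every graph that occurs in none of these pairs is $Q$-reconstructible. If it holds, no other two non-isomorphic graphs have isomorphic edge-subgraph posets.*

The two pairs missing from [10] are $\{K-K_{1,3},K-3K_2\}=\{K_{2,3},C_6\}$ and $\{K-P_3,K-2K_2\}$.

Call two triangle-free graphs *dual* if a bijection between their edge sets interchanges adjacent and disjoint pairs of edges. Equivalently, their line graphs are complementary. Line graphs whose complements are line graphs were classified by Beineke [1]. Lemmas 3.3 and 4.2 are closely related to that classification, but do not use it.

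We do use Whitney's theorem [13]: *connected graphs with at least one edge and with isomorphic line graphs are isomorphic, unless they are $K_3$ and $K_{1,3}$.*

**Lemma 4.2.** *A triangle-free graph $F$ has at most one dual $F^*$. If it has one, then $S\mapsto S^*$ is an isomorphism $\mathcal Q(F)\to\mathcal Q(F^*)$.*

*Stars, matchings, $C_5$ and subgraphs of $K$ all have duals. Among these graphs, the pairs $\{F,F^*\}$ with $F\not\cong F^*$ are the pairs $\{K_{1,m},mK_2\}$ with $m\ge2$ and the pairs in (b).*

**Proof.** By Whitney's theorem, a triangle-free graph is determined by its line graph, so the dual is unique. A bijection that makes $T$ dual to $T^*$ matches the copies of $S$ in $T$ with the copies of $S^*$ in $T^*$. This proves the first two assertions.

Stars are dual to matchings, and $C_5$ is self-dual. Identify the edges of $K$ with the points of $\mathbb F_3^2$, the coordinates naming the two ends. Two edges are adjacent if their difference is $\pm(1,0)$ or $\pm(0,1)$. They are disjoint if it is $\pm(1,1)$ or $\pm(1,-1)$. The linear bijection $(i,j)\mapsto(i+j,i-j)$ interchanges these two sets of differences. Thus every subgraph of $K$ has a dual in $K$. Since the bijection respects complements of edge sets, $K$ is self-dual and $(K-F)^*=K-F^*$.

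Comparing line graphs shows that the pairs in $\mathcal R$ are dual pairs, and that $K_2$ and $P_5$ are self-dual. Taking complements in $K$ accounts for the subgraphs with five to eight edges. The two graphs of each pair in $\mathcal R$ have different values of $p$. So do their complements, because $p(K-F)=18-4\epsilon(F)+p(F)$. ∎

Define $Y_T=1+\sum_{S\in\mathcal Q(T)}w(S,T)x^S$, so that $Y_{S+T}=Y_SY_T$. Let $\mathcal K$ be the class of graphs in which every component is a path, a cycle, or has at most four vertices. For $T\in\mathcal K$, form $\kappa T$ by replacing each component $K_3$ by $K_{1,3}$, and vice versa. This symmetry, and the induction in Lemma 4.4, are taken from [10].

**Lemma 4.3.** *For $T\in\mathcal K$, the map $\kappa$ is an isomorphism $\mathcal Q(T)\to\mathcal Q(\kappa T)$. Every graph that contains neither $T_4$ nor $K_{1,4}$ lies in $\mathcal K$.*

**Proof.** The class $\mathcal K$ is closed under taking edge-subgraphs. So it suffices to show, for $T\in\mathcal K$, that interchanging $x_{K_3}$ and $x_{K_{1,3}}$ turns $Y_T$ into $Y_{\kappa T}$. By multiplicativity we may take $T$ connected.

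For $T=K_3$ or $K_{1,3}$ we have $Y_T=1+3x_{K_2}+3x_{P_3}+x_T$. Paths and longer cycles involve neither indeterminate. The graphs $S_4$, $K_4^-$ and $K_4$ contain each of $K_3$ and $K_{1,3}$ exactly $1$, $2$ and $4$ times, respectively, with no room for a second component. This proves the first assertion.

For the second, suppose a component with at least five vertices has a vertex $v$ with three neighbours. Some fifth vertex is adjacent to $v$ or to one of these neighbours. This gives $K_{1,4}$ or $T_4$. ∎

**Lemma 4.4.** *Assume the edge reconstruction conjecture. If an isomorphism $\sigma\colon\mathcal Q(G)\to\mathcal Q(H)$ fixes every element with at most three edges, then $G\cong H$.*

**Proof.** Let $T\in\mathcal Q(G)$ have $m\ge4$ edges, and suppose $\sigma$ fixes all elements with fewer edges. Then $T$ and $\sigma T$ have the same $(m-1)$-edge subgraphs, with the same multiplicities. Add isolated vertices to give them equally many vertices. They now have the same edge-deck, so $\sigma T\cong T$. Induction on $m$ completes the proof. ∎

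**Proof of Theorem 4.1(1).** Lemmas 4.2 and 4.3 cover every pair except $\{K_3,3K_2\}$. For that pair, compose the isomorphisms $\mathcal Q(K_3)\to\mathcal Q(K_{1,3})\to\mathcal Q(3K_2)$. ∎

**Proof of Theorem 4.1(2), assuming the conjecture.** Let $\sigma\colon\mathcal Q(G)\to\mathcal Q(H)$ be an isomorphism, with $G\not\cong H$. We show that $\{G,H\}$ is listed.

*Case 1: $\sigma$ is not twisted.* Then $\sigma$ preserves $p$, so it fixes every element with at most three edges other than $K_3$ and $K_{1,3}$. By Lemma 4.4 it moves one of these two. Hence it sends each of them, if present, to the other.

A four-edge graph containing a triangle has $p=3$ or $p=5$. The graphs $T_4$ and $K_{1,4}$ contain $K_{1,3}$ and have $p=4$ and $p=6$, so they have no possible image. By Lemma 4.3, $G\in\mathcal K$. Lemma 4.4, applied to $\sigma\kappa\colon\mathcal Q(\kappa G)\to\mathcal Q(H)$, gives $H\cong\kappa G$. So the pair is in (c).

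*Case 2: $\sigma$ is twisted.* Suppose one of the graphs has a triangle. Any further edge would create $S_4$ or $K_3+K_2$, contrary to Lemma 3.2. So the pair is $\{K_3,3K_2\}$.

Otherwise both graphs are triangle-free, and by Lemmas 3.2, 3.3 and 4.2 the graph $H$ has a dual. The isomorphism $S\mapsto(\sigma S)^*$ from $\mathcal Q(G)$ to $\mathcal Q(H^*)$ preserves $\epsilon$ and $p$. These two numbers determine a triangle-free graph with at most three edges. Hence $G\cong H^*$ by Lemma 4.4, and the pair is in (a) or (b). ∎

**Proof of Theorem 4.1(2), assuming the conjecture fails.** Take non-isomorphic graphs $G$ and $H$, possibly with isolated vertices, that have $m\ge4$ edges and the same edge-deck. They have equally many vertices, so they remain non-isomorphic when we delete their isolated vertices. A copy of $S$ survives $m-\epsilon(S)$ of the edge deletions, which gives Kelly's identity [6]:
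$$w(S,G)=w(S,H)\qquad\text{whenever }\epsilon(S)<m.\tag{6}$$

By (6) and Lemma 2.3, applied to the line graphs, $G$ and $H$ are both connected or both disconnected. If both are disconnected, then $w(A,G)=w(A,H)$ for every connected $A$. Among the graphs whose multiplicities as components of $G$ and $H$ differ, choose $A$ with the most edges. Then $w(A,G)\ne w(A,H)$, a contradiction. So both graphs are connected.

By (6), $Y_G=Y+x_G$ and $Y_H=Y+x_H$, where $Y$ involves only graphs with fewer than $m$ edges. Renaming $x_G$ as $x_H$ therefore sends $Y_G$ to $Y_H$, and fixes $Y_A$ for every $A$ with fewer than $m$ edges. By multiplicativity, replacing each component $G$ by $H$ is an isomorphism $\mathcal Q(2G)\to\mathcal Q(2H)$. So $2G$ is not $Q$-reconstructible.

The graph $2G$ has at least eight edges, is neither a star nor a matching, and has no component $K_3$ or $K_{1,3}$. Hence it occurs in none of the listed pairs. ∎

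**Remark.** Doubling a counterexample is Thatte's device for the vertex problem [9]. The last proof gives the edge analogue asked for at the end of Section 5 of [10].
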